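\documentclass[reqno,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The $H$-free process can end with almost\\[1mm] quadratically many edges}

\vspace{6mm}
\small
\begin{minipage}{0.85\linewidth}
\textsc{Abstract.}
For strictly $2$-balanced $H$, the $H$-free process ends with $n^{2-1/m_2(H)+o(1)}$ edges, and its small subgraphs have bounded density. We show that both statements fail drastically for general $H$. Let $H$ consist of two triangles joined by a path of odd length $\ell\ge5$, so that $m_2(H)=2$. With high probability the process ends with $n^{\gamma_\ell+o(1)}$ edges, where the exponent $\gamma_\ell$ is explicit and tends to $2$ as $\ell\to\infty$. Moreover, the final graph contains a complete bipartite graph with $n^{1-O(1/\sqrt{\ell})}$ vertices on each side. We also prove that the exponent is bounded away from $2$ for each fixed $H$, and that it equals $2-1/m_2(H)$ for every $2$-balanced $H$ containing a cycle.
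\end{minipage}
\end{center}

\section{Introduction}
In 1990 Bollob\'as and Erd\H{o}s proposed a simple way to generate a maximal graph with no copy of a fixed graph $H$. Take $n$ isolated vertices, and keep inserting a uniformly random pair among those which do not complete a copy of $H$, until there are none left. This is the \emph{$H$-free process}. The central question about it, raised by Erd\H{o}s, Suen and Winkler~\cite{ESW}, is how many edges it produces.

For a graph $J$ with $v_J\ge3$ vertices and $e_J$ edges, let $d_2(J):=(e_J-1)/(v_J-2)$, and let $m_2(H)$ be the maximum of $d_2(J)$ over $J\subseteq H$. The graph $H$ is \emph{$2$-balanced} if $J=H$ attains this maximum, and \emph{strictly $2$-balanced} if $e_H\ge3$ and only $J=H$ attains it. The exponent of the final number of edges was found in~\cite{ESW} for $K_3$, by Bollob\'as and Riordan~\cite{BR} for $C_4$ and $K_4$, and by Osthus and Taraz for the whole strictly $2$-balanced class.

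\begin{theorem}\label{thm:OT}{\normalfont\cite{OT}}
If $H$ is strictly $2$-balanced, then whp\footnote{Here \emph{whp} (with high probability) means with probability tending to $1$ as $n\to\infty$.} the $H$-free process ends with $n^{2-1/m_2(H)+o(1)}$ edges.
\end{theorem}

Later work concentrated on the factor $n^{o(1)}$. Bohman~\cite{Bohman} found its order for triangles, and the asymptotics were obtained in~\cite{BK2,FGM}. Bohman and Keevash~\cite{BK} proved a lower bound for all strictly $2$-balanced $H$ and conjectured a matching upper bound, which is established in a recent preprint of He~\cite{He}. The picture behind these results is that the evolving graph looks like a binomial random graph, except that it has no copy of $H$. Warnke, extending work of Gerke and Makai~\cite{GM} on triangles, showed that one feature of this picture survives to the very end.

\begin{theorem}\label{thm:W}{\normalfont\cite{Warnke}}
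If $H$ is strictly $2$-balanced, then there are $c,d>0$ such that whp every non-empty set $A$ of at most $n^d$ vertices spans fewer than $c|A|$ edges of the final graph.
\end{theorem}

Little is known outside this class. Ruci\'nski and Wormald~\cite{RW} treated stars. Picollelli~\cite{Pic} treated $K_4$ minus an edge, and noted that Warnke's argument can be adapted to it. In both cases the exponent is again $2-1/m_2(H)$. It is natural to expect this to be an upper bound for every $H$: in a random graph of density $n^{-1/m_2(H)+\epsilon}$, every missing pair would complete a copy of $H$.

\subsection{Main result}
We show that this expectation is wrong. The process can organize itself so that a very large set of pairs becomes permanently safe, and then all of these pairs are added. The \emph{dumbbell} $D_\ell$ consists of two vertex-disjoint triangles joined by a path with $\ell$ edges. It has $m_2(D_\ell)=2$, which suggests $n^{3/2+o(1)}$ edges. For odd $\ell\ge5$ put
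\[
W_\ell:=\frac32\cdot\frac54\cdots\frac{\ell}{\ell-1}
\qquad\text{and}\qquad
\gamma_\ell:=\max\left\{\frac32,\;2-\frac{4W_\ell-3}{\ell+3}\right\}.
\]

\begin{theorem}\label{thm:main}
Let $\ell\ge5$ be odd. Then whp the final graph of the $D_\ell$-free process has $n^{\gamma_\ell+o(1)}$ edges, and contains a complete bipartite graph with $n^{1-2W_\ell/(\ell+3)-o(1)}$ vertices on each side.
\end{theorem}

We have $\gamma_\ell>3/2$ exactly when $\ell\ge21$, and Wallis' formula gives $2-\gamma_\ell\sim\sqrt{32/(\pi\ell)}$. Already for the ten-vertex graph $D_5$, the final graph whp contains every bipartite graph on $\sqrt n$ vertices. So neither Theorem~\ref{thm:OT} nor Theorem~\ref{thm:W} extends to general $H$, and no function of $m_2(H)$ gives a non-trivial upper bound on the exponent.

\begin{corollary}\label{cor:main}
For every $\epsilon>0$ there is a connected planar graph $H$ with maximum degree $3$ and $m_2(H)=2$ such that whp the $H$-free process creates a copy of $K_{s,s}$ with $s\ge n^{1-\epsilon}$. \qed
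\end{corollary}

Erd\H{o}s, Suen and Winkler~\cite{ESW} showed that forbidding \emph{all} odd cycles leads to $\Theta(n^2)$ edges. With a single forbidden graph this is impossible, so the $\epsilon$ in Corollary~\ref{cor:main} cannot be replaced by $o(1)$.

\begin{theorem}\label{thm:all}
For every graph $H$ with at least one edge there is $c>0$ such that whp the $H$-free process ends with at most $n^{2-c}$ edges.
\end{theorem}

We also show that such behaviour requires $H$ to be unbalanced. This needs only a modification of the Osthus--Taraz argument, but we know no reference for it.

\begin{theorem}\label{thm:bal}
If $H$ is $2$-balanced and contains a cycle, then whp the $H$-free process ends with $n^{2-1/m_2(H)+o(1)}$ edges.
\end{theorem}

The proof of Theorem~\ref{thm:main} goes as follows. Write $\ell=2k+1$, and let $L_j$ be the set of vertices at distance $j$ from the nearest triangle. Triangles stop forming very early, because every vertex outside $L_0$ acquires many paths of length $\ell$ to existing triangles. By the same mechanism $L_1,\dots,L_k$ freeze one after another. Each freezing slows the growth of the later layers, which produces the product $W_\ell$. At this point a copy of $D_\ell$ needs a path edge inside a layer, so edges between $L_{k-1}$ and $L_k$ have a harmless parity. We show that many vertices collect a bounded number of such edges before they acquire a short path of the wrong parity. The rule of the process then protects them from such a path forever, and two protected vertices on opposite sides must end up adjacent. We ignore rounding where it has no effect.

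\section{Preliminaries}
In this section and the next, $\ell=2k+1\ge5$ is fixed and $H=D_\ell$.

\subsection{Constants and parameters}
Set $K:=\ell+3$, $a_0:=1/(\ell+3)$ and $\lambda_0:=3a_0$. For $1\le j\le k$ let
\[
a_j:=\frac{\ell-2j+2}{\ell-2j+1}\,a_{j-1}\qquad\text{and}\qquad\lambda_j:=\lambda_{j-1}+a_j .
\]
Layer $j$ will freeze when typical degrees are about $n^{a_j}$, and its size will be about $n^{\lambda_j}$. By induction,
\begin{equation}\label{eq:id}
\lambda_j+(\ell-2j)a_j=1\qquad(0\le j\le k).
\end{equation}
We abbreviate $\sigma:=\lambda_0$, $a:=a_k=W_\ell/(\ell+3)$ and $\tau:=\min\{\sigma,a\}$. Then
\[
\lambda_k=1-a,\qquad\lambda_{k-1}=1-2a,\qquad\lambda_{k-2}=1-\tfrac83a,\qquad\gamma_\ell=\max\{\tfrac32,\,2-4a+\sigma\}.
\]
Both $a$ and $\sigma$ decrease with $\ell$, while $W_\ell$ increases. From $W_5=15/8$, $W_{15}=3.14\ldots$ and $W_{17}=3.33\ldots$ we see that always $a<1/4$, and that
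\begin{equation}\label{eq:num}
a,\sigma\ge\tfrac16\ \text{ if }\ell\le15,\qquad\qquad\sigma<a\ \text{ and }\ a+\sigma<\tfrac13\ \text{ if }\ell\ge17 .
\end{equation}
A direct check gives $\gamma_\ell=3/2$ for $\ell\le15$.

The phrase `whp $X\le n^{\beta+o(1)}$' means that whp $X\le n^{\beta+\delta}$ for each fixed $\delta>0$, simultaneously for all vertices or sets under discussion. Lower bounds are read in the same way.

\subsection{Terminology and notation}
We run the process in continuous time. Each pair of vertices of $[n]$ has an independent Poisson clock of rate $1/n$. Let $\Gamma_t$ be the graph of pairs which have rung by time $t$, and let $G_t\subseteq\Gamma_t$ be the graph of the process. A non-edge of $G_t$ is \emph{closed} if adding it would create a copy of $H$. All other pairs, including edges, are \emph{available}. When an available pair rings, it becomes or remains an edge. The final graph $G:=G_\infty$ has the required distribution, and every pair available in $G$ is an edge.

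An \emph{$r$-lollipop at $v$} is a path $v_0v_1\dots v_{r+2}$ with $v_0=v$, together with the edge $v_rv_{r+2}$. We call $r\ge0$ its \emph{length}. Two facts hold in every $G_t$.
\begin{itemize}
\item[(F1)] No vertex $v$ has lollipops of lengths $r$ and $\ell-r$ which meet only in $v$.
\item[(F2)] If $uv$ is closed, then $u$ and $v$ have a common neighbour, or there are vertex-disjoint lollipops at $u$ and $v$ whose lengths sum to $2k$.
\end{itemize}
A vertex $v$ is \emph{$r$-rich} if it has $K$ lollipops of length $r$ which pairwise meet only in $v$. An $(\ell-r)$-lollipop at $v$ has fewer than $K$ other vertices, so (F1) gives:
\begin{itemize}
\item[(F3)] A vertex which is $r$-rich at some time never has an $(\ell-r)$-lollipop.
\end{itemize}
The \emph{depth} of a vertex is its distance from the set of vertices lying in triangles. Equivalently, it is the least length of a lollipop at that vertex. Let $B_j(t)$ be the set of vertices of depth at most $j$ in $G_t$. Put $B_j:=B_j(\infty)$ and $L_j:=B_j\setminus B_{j-1}$, where $B_{-1}(t):=\emptyset$. From (F2) we obtain:
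\begin{itemize}
\item[(F4)] Two vertices with no common neighbour, whose depths sum to more than $2k$, form an available pair.
\end{itemize}

\subsection{Probabilistic tools}
A fixed graph $J$ has at most $n^{v_J-e_J}t^{e_J}$ copies in $\Gamma_t$ in expectation. If $t=n^{\Omega(1)}$, then whp all degrees of $\Gamma_t$ are at most $2t$. We use these facts without comment.

\begin{lemma}\label{lem:clock}
Let $I$ be a time interval. For $t\in I$ let $A_t$ be a set of pairs determined by the rings strictly before time $t$, and let $N$ count the times $t\in I$ at which a pair of $A_t$ rings. Let $M>0$ and $\mu:=M|I|/n$. The probability that $|A_t|\ge M$ for all $t\in I$ and yet $N\le\mu/2$ is at most $e^{-\mu/8}$.
\end{lemma}
\begin{proof}
The variable $2^{-N}\exp\bigl(\frac1{2n}\int_I|A_t|\,dt\bigr)$ is the final value of an exponential martingale, so it has mean $1$. On the stated event it is at least $e^{\mu/8}$.
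\end{proof}
In all applications $\mu=n^{\Omega(1)}$, so we may take a union bound over vertices. The next lemma is a weak form of a lemma of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}\label{lem:erdos}
Fix $0<\eta<1/4$, and let $t:=n^{1/2-\eta}$ and $u:=n^{1/2+2\eta}$. Whp every set $U$ of $u$ vertices contains an edge of $\Gamma_t$ whose ends have no common $\Gamma_t$-neighbour outside $U$.
\end{lemma}
\begin{proof}
Let $D:=n^{3\eta/2}$. For $A$ disjoint from $U$ put $x:=\max\{D|A|,u\log n\}$. The probability that at least $x$ edges join $A$ to $U$ is at most $(e|A|n^{\eta}/x)^x\le e^{-3x}$. For each value of $|A|$ there are at most $n^{u+|A|}\le e^{2x}$ choices of $A$ and $U$, so whp this never happens.

Given $U$, let $A$ be the set of vertices outside $U$ with at least $D$ neighbours in $U$. Then fewer than $u\log n$ edges join $A$ to $U$. Hence at most $nD^2+2tu\log n=o(u^2)$ pairs in $U$ have a common neighbour outside $U$. Now fix $U$ and expose the edges leaving it. If at least $u^2/4$ pairs have no such neighbour, then the probability that none of them is an edge is at most $e^{-u^2t/(4n)}=o(n^{-u})$.
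\end{proof}

\section{The proof}
We first locate the layers and bound the number of irregular edges between them. We then prove the two halves of Theorem~\ref{thm:main}.

\subsection{The layers freeze}
The triangles of $G_{n^{1/7}}$ are called \emph{base triangles}. They are whp vertex-disjoint, since the expected number of intersecting pairs of triangles in $\Gamma_{n^{1/7}}$ is $O(n^{-1/7})$. For $1\le j\le k$, the \emph{parent} of $v\in L_j$ is the neighbour in $L_{j-1}$ to which $v$ was joined first. We speak of children, ancestors and descendants accordingly.

\begin{lemma}\label{lem:freeze}
For $0\le j\le k$ the following hold.
\begin{itemize}
\item[(a)] For each fixed $\eta>0$, whp $B_j(n^{a_j+\eta})=B_j$.
\item[(b)] Whp $|L_j|=n^{\lambda_j+o(1)}$. If $j\ge1$, then whp every vertex of $L_{j-1}$ has $n^{a_j+o(1)}$ children.
\end{itemize}
\end{lemma}

As $a_0<1/7$, part (a) implies that whp the base triangles partition $L_0$ and are present at time $n^{a_0+\eta}$. It also implies that the edges from $L_j$ to the parents are present at time $n^{a_j+\eta}$. When we use these objects to define a set $A_t$ at a later time, we mean their versions in the current graph, which whp agree with the final ones.

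\begin{proof}
We use induction on $j$. Let $\eta>0$ be small in terms of $\ell$, and put
\[
\epsilon:=\frac{\eta}{2\ell+6},\quad s:=n^{a_j-\epsilon},\quad T:=n^{a_j+\eta},\quad m:=2k-j,\quad\mu_i:=\lambda_j+(i-j)a_j .
\]
By \eqref{eq:id} we have $\mu_{m+1}=1$ and $\mu_m=1-a_j$. By induction, whp $B_0,\dots,B_{j-1}$ are final by time $s$.

If $j\ge1$, then $B_i(t)$ lies within distance $i-j+1$ of $B_{j-1}$ in $\Gamma_t$, and $|B_{j-1}|=n^{\lambda_{j-1}+o(1)}$. If $j=0$, then $B_i(t)$ lies within distance $i$ of the $O(t^3)$ triangles of $\Gamma_t$. In both cases the degree bound gives, whp,
\begin{equation}\label{eq:ball}
|B_{m+1}(2s)|\le n^{1-\epsilon+o(1)}\qquad\text{and}\qquad|B_i(T)|\le n^{\mu_i+(\ell+3)\eta+o(1)}\quad(j-1\le i\le m).
\end{equation}

\emph{Step 1: creating layer $j$.}
Suppose $j=0$. Whp $\Gamma_s$ has $\Theta(s^3)$ triangles. The expected number of those sharing an edge with a copy of $D_\ell$ is $O(s^{\ell+6}/n+s^{\ell+8}/n^2)=o(s^3)$. All other triangles of $\Gamma_s$ lie in $G_s$, so whp $G_s$ has $\Theta(s^3)$ base triangles.

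Suppose $j\ge1$, and let $u\in L_{j-1}$. At a time $t\in[s,2s]$ consider the pairs $uw$ with $w\notin B_{m+1}(t)$. There are at least $n/2$ of them by \eqref{eq:ball}. The depths of $u$ and $w$ sum to more than $2k$ and differ by at least $3$, so these pairs are available by (F4). If such a pair rings, then $w$ becomes a child of $u$, because $B_{j-1}$ is final. By Lemma~\ref{lem:clock}, whp every $u\in L_{j-1}$ gains at least $s/4$ children.

As $\epsilon$ can be arbitrarily small, this proves the lower bounds in (b).

\emph{Step 2: growing trees to height $m$.}
Step 1 provides a subgraph $R$ of $G_{2s}$ whose components are base triangles with pendant trees of height at most $j$. We extend these trees to height $m$, one level at a time, using consecutive intervals of length $s$. We claim that for $j\le i\le m$, whp
\begin{equation}\label{eq:level}
\text{level $i$ has at least }n^{\mu_i-(i+3)\epsilon-o(1)}\text{ vertices, at most }n^{\mu_i-\sigma+o(1)}\text{ in each component.}
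\end{equation}
This holds for $i=j$ by Step 1, the induction hypothesis and the degree bound. Whenever it holds for level $i$, all but a $o(1)$ fraction of that level still have depth exactly $i$ at time $T$. Indeed, the exceptions lie in $B_{i-1}(T)$, which has size at most $n^{\mu_i-a_j+(\ell+3)\eta+o(1)}$ by \eqref{eq:ball}.

To build level $i+1\le m$, consider pairs $uw$ where $u$ is on level $i$ and currently has depth $i$, while $w$ has depth more than $m$ and distance at least $3$ from $u$. Such a $w$ is not in $R$, and $uw$ is available by (F4), since $i+m+1>2k$. When it rings, we add it to $R$. By \eqref{eq:ball} and $s^2=o(n)$, each eligible $u$ is in at least $n/2$ of these pairs. So whp every $u$ which stays eligible gains between $s/4$ and $O(s)$ neighbours on level $i+1$. This proves \eqref{eq:level}. The construction is complete before time $T/2$.

\emph{Step 3: all remaining vertices become rich.}
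Fix a vertex $v$. During $[T/2,T]$, as long as $v$ has depth more than $j$, consider the pairs $vw$ such that:
\begin{itemize}
\item $w$ is on level $m$ of $R$, currently has depth $m$, and has distance at least $3$ from $v$;
\item the component of $w$ in $R$ does not contain $v$, and has not yet been used by $v$.
\end{itemize}
These pairs are available by (F4). When one of them rings, we say that $v$ has \emph{used} the component of $w$.

At least $n^{1-a_j-\eta/2-o(1)}$ vertices on level $m$ have depth $m$ throughout. Each component contains at most $n^{1-a_j-\sigma+o(1)}$ of them, and $O(T^2)$ are within distance $2$ of $v$. Since $a_j<1/4$, at least $n^{1-a_j-\eta/2-o(1)}$ pairs remain while $v$ has used fewer than $K$ components. Apply Lemma~\ref{lem:clock} with $\mu=n^{\eta/2-o(1)}$. Whp every $v\notin B_j(T)$ uses $K$ components, and so is $(m+1)$-rich.

As $m+1=\ell-j$, fact (F3) shows that such a vertex never has a $j$-lollipop. Nor can it enter $B_{j-1}$, which is already final. Thus $B_j(T)=B_j$, which is (a). The upper bounds in (b) now follow from \eqref{eq:ball} and the degree bound at time $T$.
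\end{proof}

\subsection{Stray edges}
From now on we consider times $t\ge n^b$ with fixed $b>a$, so whp $L_0,\dots,L_k$ are final. The \emph{skeleton} consists of the base triangles and the edges from vertices to their parents. Its components are called \emph{clusters}. For $v\in L_i$, let $P(v)$ be the $i$-lollipop at $v$ in the skeleton. By Lemma~\ref{lem:freeze}, each vertex of $L_i$ has $n^{\lambda_j-\lambda_i+o(1)}$ descendants in $L_j$ for $i\le j\le k$, and each cluster contains a fraction $n^{-\sigma+o(1)}$ of each layer. An edge of $G_t$ inside $B_k$ is \emph{stray} if it is not in the skeleton.

\begin{lemma}\label{lem:stray}
Fix $b>a$ and $0\le i,i'\le k$, and put $\beta:=\lambda_i+\lambda_{i'}+b-1$. Consider the stray edges $uv$ at time $t=n^b$ with $u\in L_i$ and $v\in L_{i'}$. Whp:
\begin{itemize}
\item[(a)] there are at most $n^{\beta+o(1)}$ of them;
\item[(b)] at most $n^{\beta-\sigma+o(1)}$ have both ends in the same cluster;
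\item[(c)] for every cluster $C$, at most $n^{o(1)}(1+n^{\beta-\sigma})$ have $u\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and let $T_j:=n^{a_j+\epsilon}$. Take a fixed graph $Q$ whose components are triangles with pendant trees of height at most $k$, together with $r$ further edges on $V(Q)$. Call a copy of this configuration in $K_n$ \emph{timely} if its triangle edges ring by time $T_0$, its tree edges between levels $j-1$ and $j$ ring by time $T_j$, and its further edges ring by time $t$. As $v_Q=e_Q$, the expected number of timely copies is at most $(t/n)^r$ times the product of the deadlines of the edges of $Q$.

By Lemma~\ref{lem:freeze}, whp any $r$ distinct stray edges, together with the lollipops $P(\cdot)$ of their ends, form a timely copy of one of $O_r(1)$ such configurations. All deadlines exceed $1$, so overlaps between the lollipops only decrease the product. Taking $r=1$, Markov's inequality gives (a). It also gives (b), where $Q$ has only one triangle.

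For (c), put
\[
M:=(T_1\cdots T_i)\cdot(T_0^3T_1\cdots T_{i'})\cdot t/n=n^{\beta-\sigma+O(\epsilon)} .
\]
The configurations arising from $r$ stray edges whose ends $u$ share a cluster have $O_r(T_0^3M^r)$ timely copies in expectation. A cluster with at least $n^\epsilon(1+M)$ such edges gives $\Omega_r(n^{r\epsilon}M^r)$ copies. For $r>1/\epsilon$ this has probability $o(1)$.
\end{proof}

A vertex $v\in L_i$ is \emph{sound} at time $t$ if it has no $(i+1)$-lollipop in $G_t$. It is \emph{clean} at time $t$ if, for every $j$, no stray edge joins a vertex of $P(v)\cap L_j$ to $B_{\min\{j,k-1\}}$. Thus edges inside $L_k$ do not affect cleanliness. Neither property can be regained once it is lost.

\begin{lemma}\label{lem:sound}
Let $w\in L_{k-1}$ and $z\in L_k$. At any time when the layers are final, the following hold.
\begin{itemize}
\item[(a)] Every edge inside $L_k$ has both ends in the same cluster.
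\item[(b)] If $w$ is sound, then it has no neighbour in $L_{k-1}$. If $z$ is also sound, then $wz$ is available.
\item[(c)] If $w$ is clean, then it is sound. If $z$ is clean, then $P(z)$ is its only $k$-lollipop. If $z$ is clean and has no neighbour in $L_k$, then it is sound.
\item[(d)] If $z$ has two clean neighbours in $L_{k-1}$ which lie in different clusters, then $z$ is sound.
\end{itemize}
\end{lemma}
\begin{proof}
(a) An edge $zz'$ between different clusters would form $D_\ell$ with $P(z)$ and $P(z')$.

(b) A neighbour $y\in L_{k-1}$ of $w$ gives the $k$-lollipop $wy\cup P(y)$; here $w\notin P(y)$ because $k\ge2$. Now let $w$ and $z$ be sound. A common neighbour $y$ would have to lie in $L_k$, and then $zyw\cup P(w)$ would be a $(k+1)$-lollipop at $z$. Lollipops at $w$ and $z$ of total length $2k$ would have lengths $(k,k)$ or $(k-1,k+1)$, and both are excluded. So (F2) applies.

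(c) If $v_0\dots v_{r+2}$ is a lollipop at a vertex of depth at least $r-1$, then the depth never increases along this path. If $w$ is clean, then a path of non-increasing depth cannot leave $P(w)$ once it has met it. A $k$-lollipop has more vertices than $P(w)$, so $w$ has none. The claims about $z$ follow in the same way, since in both cases the first step from $z$ goes to its parent.

(d) Let $w,w'$ be these neighbours and suppose that $Q$ is a $(k+1)$-lollipop at $z$. If $Q$ meets $P(w)$, then as in (c) its last vertex lies in $P(w)$. The same holds for $w'$. So $Q$ avoids one of them, say $P(w)$. Then $Q$ and $zw\cup P(w)$ contradict (F1).
\end{proof}

Let $j\in\{k-1,k\}$, $i\le j$ and $i'\le\min\{i,k-1\}$. A stray edge between $L_i$ and $L_{i'}$ makes at most $n^{\lambda_j-\lambda_i+o(1)}$ vertices of $L_j$ unclean. So Lemma~\ref{lem:stray}(a) shows that at time $n^b$, whp the fraction of $L_j$ made unclean by such edges is at most
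\begin{equation}\label{eq:unclean}
n^{\lambda_{i'}+b-1+o(1)}\le
\begin{cases}
n^{b-2a+o(1)}&\text{if }i'\le k-1,\\
n^{b-8a/3+o(1)}&\text{if }i'\le k-2.
\end{cases}
\end{equation}

\subsection{The lower bound}\label{sec:lower}
Let $\eta>0$ be small in terms of $\ell$. At time $t=n^{1/2-\eta}$, whp $\Gamma_t$ has $\Theta(nt)$ edges, of which only $o(nt)$ lie in a triangle of $\Gamma_t$ or meet $B_k$. All the others belong to $G$ by (F4). Hence whp $e_G\ge n^{3/2-o(1)}$.

We now find sets $X\subseteq L_{k-1}$ and $Z\subseteq L_k$ which are completely joined in $G$, with
\begin{equation}\label{eq:XZ}
|X|\ge n^{1-2a-o(1)}\qquad\text{and}\qquad|Z|\ge n^{1-2a+\tau-\eta-o(1)} .
\end{equation}
This gives the complete bipartite graph of Theorem~\ref{thm:main}. It also completes the lower bound on $e_G$, because $\tau=\sigma$ for $\ell\ge17$. We use the times
\[
t_1:=n^{a+\eta},\qquad t_2:=n^{a+\tau-\eta},\qquad t_3:=n^{2a+\eta}.
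\]
Let $X$ be the set of vertices of $L_{k-1}$ which are sound at time $t_1$, and let $Z$ be the set of vertices of $L_k$ which are sound at time $t_3$. By \eqref{eq:unclean} and Lemma~\ref{lem:sound}(c), whp
\begin{equation}\label{eq:X}
|L_{k-1}\setminus X|\le n^{-a+\eta+o(1)}|L_{k-1}| .
\end{equation}
At time $t_2$ the unclean fraction of $L_k$ is at most $n^{\tau-a-\eta+o(1)}$, by \eqref{eq:unclean}. The fraction with a neighbour in $L_k$ is at most $n^{\tau-\sigma-\eta+o(1)}$, by Lemmas~\ref{lem:sound}(a) and~\ref{lem:stray}(b). So whp all but a $o(1)$ fraction of $L_k$ are sound up to time $t_2$.

\emph{Step 1: protecting $X$.}
Fix $w\in L_{k-1}$. During $[t_1/2,t_1]$, while $w$ is sound, consider the pairs from $w$ to sound vertices of $L_k$, excluding the cluster of $w$ and the clusters it has already used. These pairs are available by Lemma~\ref{lem:sound}(b). Until $K$ clusters are used, there are at least $|L_k|/2$ of them. Since $|L_k|t_1/n=n^{\eta+o(1)}$, Lemma~\ref{lem:clock} shows that whp
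\begin{equation}\label{eq:protect}
\text{each }w\in X\text{ has neighbours in }L_k\text{ in $K$ clusters other than its own.}
\end{equation}
So every vertex of $X$ is $(k+1)$-rich. By (F3) it stays sound forever.

\emph{Step 2: the set $Z$ is large.}
During $[t_2/2,t_2]$ consider the pairs $wz$ where $w\in X$, and $z\in L_k$ is sound, unmarked and in a different cluster from $w$. These pairs are available. When one rings, we \emph{mark} $z$, and call $w$ and the parent of $z$ the two \emph{guards} of $z$. Until a quarter of $L_k$ is marked, there are at least $|L_{k-1}||L_k|/2$ such pairs. By Lemma~\ref{lem:clock}, whp at least $n^{1-2a+\tau-\eta-o(1)}$ vertices are marked.

A vertex $y\in L_{k-1}$ becomes a guard only through a ring between $y$ and $L_k$, or between a child of $y$ and $L_{k-1}$. There are $n^{1-a+o(1)}$ such pairs, and they are known before time $t_2/2$. By the Poisson tail bound, whp each $y$ guards at most $n^{\tau-\eta+o(1)}$ vertices.

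A vertex of $X$ never has a neighbour in $L_{k-1}$, so only a stray edge meeting $B_{k-2}$ can make it unclean. By \eqref{eq:X} and the second case of \eqref{eq:unclean}, whp at most $n^{1-2a-2a/3+\eta+o(1)}$ vertices of $L_{k-1}$ are unclean at time $t_3$. Together they guard at most $n^{1-2a+\tau-2a/3+o(1)}$ vertices, which is a $o(1)$ fraction of those marked. Every other marked vertex has two clean guards in different clusters, so it lies in $Z$ by Lemma~\ref{lem:sound}(d). This proves \eqref{eq:XZ}.

\emph{Step 3: protecting $Z$.}
While $z\in L_k$ is sound, all pairs from $z$ to $X$ are available. Since $|X|t_3/n=n^{\eta+o(1)}$, the argument of Step 1 on the interval $[t_3/2,t_3]$ shows that whp each $z\in Z$ has neighbours in $X$ in $K$ different clusters. So $z$ is $k$-rich, and by (F3) it stays sound forever.

By Lemma~\ref{lem:sound}(b), every pair between $X$ and $Z$ is available in the final graph, and is therefore an edge. \qed

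\subsection{The upper bound}
Call a vertex set \emph{plain} if no two of its vertices have vertex-disjoint lollipops in $G$ of total length $2k$. We claim that whp
\begin{equation}\label{eq:plain}
\text{each vertex outside $L_0$ has at most $n^{1/2+o(1)}$ neighbours in each plain set.}
\end{equation}
The neighbourhood of such a vertex is independent. So suppose that $U$ is plain and independent in $G$, with $|U|=n^{1/2+2\eta}$. The pair given by Lemma~\ref{lem:erdos} was closed when it first rang. By (F2) its ends then had a common neighbour, which lies outside $U$ because $U$ is independent. This contradiction proves \eqref{eq:plain}.

The set $[n]\setminus B_k$ is plain and has no neighbour in $L_0$, so at most $n^{3/2+o(1)}$ edges meet it. It remains to count the edges inside $B_k$. At most $n^{2-3a+o(1)}$ of these meet $B_{k-1}$. By Lemma~\ref{lem:sound}(a), at most $n^{2-2a-\sigma+o(1)}$ lie inside $L_k$. In view of \eqref{eq:num}, this finishes the case $\ell\le15$.

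Now let $\ell\ge17$. By \eqref{eq:num} we may take the constant $\eta$ of Section~\ref{sec:lower} so small that
\begin{equation}\label{eq:eta}
\sigma+\eta<a\qquad\text{and}\qquad3(a+\sigma)+2\eta<1 .
\end{equation}
Let $t_4:=n^{a+\sigma+\eta}$, and let $Y$ be the set of vertices of $L_k$ which are unclean at time $t_4$.

\emph{Step 1: the set $Y$ is small in every cluster.}
Consider stray edges at time $t_4$ between $L_i$ and $L_{i'}$, where $i'\le\min\{i,k-1\}$. If $\lambda_i<a$, then the exponent in Lemma~\ref{lem:stray} satisfies $\beta<4a-1<0$, so whp there are none. If $\lambda_i\ge a$, then by Lemma~\ref{lem:stray}(c) the number of vertices of $L_k$ which they make unclean in any one cluster is at most
\[
n^{\lambda_k-\lambda_i+o(1)}\bigl(1+n^{\lambda_i+\lambda_{k-1}+a+\eta-1}\bigr)\le n^{1-2a+\eta+o(1)} .
\]
Hence whp
\begin{equation}\label{eq:Y}
|Y\cap C|\le n^{1-2a+\eta+o(1)}\ \text{ for every cluster }C,\qquad\text{and}\qquad|Y|\le n^{1-2a+\sigma+\eta+o(1)} .
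\end{equation}
Each $x\in L_0$ has $n^{1-a-\sigma+o(1)}$ descendants in $L_k$. By \eqref{eq:eta} and \eqref{eq:Y}, almost all of them lie outside $Y$.

\emph{Step 2: every triangle of $G$ is a base triangle.}
All triangles lie in $L_0$, so it suffices to exclude an edge $xy$ between different base triangles. Take a descendant of $x$ in $L_k\setminus Y$. Its parent $w$ is clean at time $t_4>t_1$, so $w\in X$. By \eqref{eq:protect}, $w$ has a neighbour $z\in L_k$ outside the clusters of $x$ and $y$. The skeleton path from $x$ to $w$, followed by $wz$ and $P(z)$, is a $2k$-lollipop at $x$. The edge $xy$ and the base triangle of $y$ form a $1$-lollipop at $x$. Together they contradict (F1).

\emph{Step 3: clean vertices are confined to their clusters.}
Fix $z\in L_k$, with cluster $C$ and base triangle $\Delta$. During $[t_4/2,t_4]$, while $z$ is clean, consider the pairs $zz'$ such that $z'\in L_k\cap C$ is clean, has distance at least $3$ from $z$, and has an ancestor in $L_1$ not yet used by $z$. The only $k$-lollipops at $z$ and $z'$ both contain $\Delta$, so these pairs are available by (F2). When one rings, $z$ has \emph{used} that ancestor.

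By \eqref{eq:eta}, the $O(t_4^2)$ vertices within distance $2$ of $z$ form a $o(1)$ fraction of $L_k\cap C$. The same holds for $Y\cap C$, and for the descendants of any $K$ vertices of $L_1$. So until $K$ ancestors are used, there are $n^{1-a-\sigma+o(1)}$ such pairs. By Lemma~\ref{lem:clock}, whp every $z\in L_k\setminus Y$ acquires $K$ lollipops of length $k+1$ which pairwise meet only in $z$ and $\Delta$.

By (F1), every $k$-lollipop at such a vertex $z$ in $G$ meets $\Delta$. Only the triangle of that lollipop lies in $L_0$, so by Step 2 this triangle is $\Delta$. This has two consequences. First, $(L_k\cap C)\setminus Y$ is plain. Second, every neighbour of $z$ in $L_{k-1}$ lies in $C$. Its neighbours in $L_k$ also lie in $C$, by Lemma~\ref{lem:sound}(a). So \eqref{eq:plain} shows that each vertex of $L_{k-1}\cup L_k$ has at most $n^{1/2+o(1)}$ neighbours in $L_k\setminus Y$. Hence at most $n^{3/2+o(1)}$ edges meet $L_k\setminus Y$.

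\emph{Step 4: the remaining edges.}
These lie inside $B_{k-1}\cup Y$. By \eqref{eq:Y} and Lemma~\ref{lem:sound}(a), their number is at most
\[
|B_{k-1}|\bigl(|B_{k-1}|+|Y|\bigr)+|Y|\max_C|Y\cap C|\le n^{2-4a+\sigma+2\eta+o(1)} .
\]
Since $\eta$ can be arbitrarily small, the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Other forbidden graphs}
We keep the notation $\Gamma_t$, $G_t$ and $G$, now for a general graph $H$. The inequalities of Janson and Talagrand, and the small subgraph thresholds, can be found in~\cite{JLR}. The first proof follows Sudakov's approach to Ramsey--Tur\'an problems~\cite{Sudakov}, and uses dependent random choice.

\begin{lemma}\label{lem:drc}{\normalfont\cite[Lemma 2.1]{FS}}
Let $q,r,x,y$ be positive integers with $d^q/n^{q-1}-\binom nr(y/n)^q\ge x$. Then every graph with $n$ vertices and average degree $d$ has a set of at least $x$ vertices, any $r$ of which have at least $y$ common neighbours. \qed
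\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $H$ is a forest, then $e_G=O(n)$. So assume that $\rho:=\max_{J\subseteq H}e_J/v_J\ge1$.

Suppose $\rho=1$. Whp $\Gamma_{1/\log n}$ is a forest containing $v_H+1$ disjoint copies of the union of the tree components of $H$. In that case deleting these components from $H$ does not change the process. So if $\rho=1$, we may assume that every component of $H$ contains a cycle.

Order $V(H)$ so that each vertex has at most $2\rho$ earlier neighbours. Place the vertices in turn into two classes, always choosing a class with the fewest earlier neighbours. The classes induce graphs $H_1,H_2$ in which every subgraph $J$ with an edge has $e_J\le1+\rho(v_J-2)$. If $\rho>1$, take $\alpha<1$ slightly larger than $1/\rho$. If $\rho=1$, take $\alpha:=1-1/(5v_H)$. In both cases $v_J-\alpha e_J>1$ for all these $J$.

Let $t:=n^{1-\alpha}$. If $\rho>1$, then whp $\Gamma_t$ is $H$-free, so $G_t=\Gamma_t$. If $\rho=1$, then every rejected edge is within distance $v_H$ of a cycle of length at most $v_H$ in $\Gamma_t$. So in both cases, whp $G_t$ and $\Gamma_t$ agree outside a set of $\sqrt n$ vertices.

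Let $\delta>0$ be small and $u:=n^{1-\delta}$. By Janson's inequality, a given set of $u$ vertices spans copies of $H_1$ and $H_2$ in $\Gamma_t$ with probability $1-\exp(-\Omega(n^{1+\delta}))$. Thus whp every set of $2u$ vertices spans copies of both in $G$.

Put $q:=\lceil v_H/\delta\rceil$ and $c:=\delta/(2q)$, and suppose that $e_G\ge n^{2-c}$. Then Lemma~\ref{lem:drc} applies with $r=v_H$ and $x=y=2u$. The resulting set contains a copy of $H_1$, whose common neighbourhood contains a copy of $H_2$. So $G$ contains $H$, a contradiction.
\end{proof}

The last proof follows Osthus and Taraz~\cite{OT}; see also~\cite{KOT}. The added ingredient is a random thinning, which takes the place of strict balance.

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Let $\alpha:=1/m_2(H)<1$ and let $\epsilon>0$ be small. Let $\Gamma$ be the graph $\Gamma_t$ at the time when its edge probability is $p:=n^{-\alpha-\epsilon}$. Every edge of $\Gamma$ lying in no copy of $H$ in $\Gamma$ belongs to $G$. As $H$ is $2$-balanced,
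\begin{equation}\label{eq:ext}
n^{v_H-v_J}p^{e_H-e_J}\le n^{-\epsilon}\qquad\text{for all }J\subseteq H\text{ with }1\le e_J<e_H .
\end{equation}
Taking $J$ to be an edge shows that whp $G$ contains almost all edges of $\Gamma$, which gives the lower bound.

If an edge lies in more than $(re_H)^{e_H}$ copies of $H$, then we can list $r$ of them so that each has an edge outside the earlier ones. By \eqref{eq:ext}, the expected number of such lists in $\Gamma$ is $O(n^{2-r\epsilon})$. So whp each edge of $\Gamma$ lies in $O(1)$ copies of $H$.

Let $w$ be a vertex on a cycle of $H$, and put $H':=H-w$ and $u:=n^{1-\alpha+(e_H+2)\epsilon}$. For $J\subseteq H'$ with an edge, let $s_J$ count the neighbours of $w$ in $J$, and let $\mu_J:=u^{s_J}n^{v_J-s_J}p^{e_J}$. Then $\mu_J\ge un^{2\epsilon}$. For $s_J\ge2$ this follows from $v_J-1\ge\alpha(e_J+s_J-1)$, and for $s_J\le1$ from $v_J-2\ge\alpha(e_J-1)$.

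Fix a vertex $v$ and a set $U\not\ni v$ of size $u$. Consider the embeddings of $H'$ in $K_n-v$ which map exactly the neighbours of $w$ into $U$. Select each independently with probability $un^\epsilon/\mu_{H'}$, and call it \emph{active} if it is selected and all its edges lie in $\Gamma$. The expected number of active embeddings is $\mu\sim un^\epsilon$. The expected number of pairs of them sharing an edge is $O(\sum_J\mu^2/\mu_J)=o(\mu)$. So the maximum size of an edge-disjoint family of active embeddings has mean $(1-o(1))\mu$. Changing one edge or one selection alters this size by at most $1$, and each member is certified by at most $e_H$ variables. By Talagrand's inequality, the size is at least $\mu/2$ with probability $1-e^{-\Omega(\mu)}$.

Suppose that every member of such a family shares an edge with a copy of $H$ in $\Gamma$, and attach one such copy to each member. Each edge lies in $O(1)$ of the resulting unions, so some $x=\Omega(\mu)$ of the unions are pairwise edge-disjoint. By \eqref{eq:ext}, the expected number of active embeddings with an attached copy is $\nu=O(\mu n^{-\epsilon})$. So the probability that $x$ edge-disjoint ones exist is at most $\nu^x/x!=e^{-\Omega(\mu)}$.

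There are at most $n^{u+1}$ choices of $v$ and $U$. Hence whp each choice has an embedding as above whose edges all lie in $G$. Since $G$ is $H$-free, $v$ is not adjacent to all of $U$. Thus all degrees in $G$ are less than $u$.
\end{proof}

In~\cite{GM,Warnke}, dense subgraphs are excluded by finding an early certificate that one of their pairs can never be added. Section~\ref{sec:lower} uses early certificates in the opposite way: they prevent the structures which would close a pair, and so force that pair into the final graph. The exponent for a general graph $H$ remains undetermined. Our argument uses that the cycles of $D_\ell$ are triangles, and we do not know whether an analogue of Corollary~\ref{cor:main} holds for graphs of large girth with $m_2(H)$ close to $1$.

\end{document}
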